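\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\co}{\colon}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\up}{\mathcal{U}}
\newcommand{\low}{\mathcal{L}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\lh}{\leftharpoonup}
\newcommand{\mand}{\quad \text{and} \quad}
\newcommand{\norm}[1]{\left\langle#1\right\rangle}
\newcommand{\labela}{\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{Kuperberg invariants of 3-manifolds without unimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kashaev and Virelizier derived invariants of closed oriented 3-manifolds from good pairs of involutory Hopf algebras in symmetric monoidal categories. We show that three weaker axioms suffice and that the resulting scalar need not be squared. These axioms hold for the one-sided integrals of every involutory Hopf algebra, so no condition on the distinguished grouplike elements remains. More generally, we derive a topological invariant from every spherical Hopf algebra with integrals, involutory or not and unimodular or not. No framing, combing, or $\mathrm{Spin}^c$ structure on the manifold is needed.
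\end{abstract}
\maketitle

\section{Introduction}
Kuperberg \cite{Ku1} obtained invariants of closed oriented 3-manifolds by contracting the structure tensors of an involutory Hopf algebra along a Heegaard diagram. His formula uses two-sided integrals and cointegrals. Kashaev and Virelizier \cite{KV} carried it over to symmetric monoidal categories and replaced the (co)integrals by \emph{good pairs}, which obey five axioms. Their invariant is in general the square of the contraction. They produce good pairs by averaging one-sided (co)integrals. This requires a preadditive category and distinguished grouplike elements which are central and have finite invertible order.

We remove these restrictions. Theorem~\ref{thm-weak} associates an invariant to each \emph{weak pair} of an involutory Hopf algebra. Weak pairs are defined by three axioms. They include all good pairs, for which the invariant of \cite{KV} is ours or its square. They also include the one-sided (co)integrals themselves, with no further hypothesis. We deduce this from Theorem~\ref{thm-main}, which does not assume involutivity: \emph{every spherical Hopf algebra with integrals, in any symmetric monoidal category, gives a topological invariant of closed oriented 3-manifolds}. In particular, this applies to all finite-dimensional Hopf algebras over $\mathbb{C}$ which are spherical in the sense of Barrett and Westbury \cite{BW}. For semisimple complex Hopf algebras, we show that sphericity is also necessary for our formula to be invariant.

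Other constructions need additional structure on the manifold or additional hypotheses on the algebra. Kuperberg \cite{Ku2} treats all Hopf algebras with integrals, but his manifolds are framed, or combed if the algebra is balanced. L\'opez Neumann \cite{LN} treats non-unimodular involutory Hopf superalgebras by means of $\mathrm{Spin}^c$ structures. Mihalache, Suzuki, and Terashima \cite{MST} obtain independence of the combing for involutory Hopf algebras which are unimodular and counimodular. The invariants of \cite{CGPT,CGPV} allow non-involutory algebras but require unimodularity. The Hennings invariant of the Drinfeld double (see \cite{CC}) requires a ribbon structure, hence square roots of the distinguished grouplike elements \cite{KR}. The state sum of \cite{BW} requires a finite semisimple subquotient of the category of modules, of nonzero dimension. A different approach to the non-unimodular case, through twisted pivotal structures, is proposed in \cite{HSS}, where the 3-manifold invariants are left for future work.

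Several of our tools are borrowed. Powers of the antipode given by angles, and Casson's sign-ordering, come from \cite{Ku2}. The curve $c$ below is a version of Turaev's Euler chains \cite{Tu}, and plays the role of the multipoints of \cite{LN}. Its parity correction is modelled on Johnson's quadratic form \cite{Jo}. Trading an isotopy for handle slides is a device of Ozsv\'ath and Szab\'o \cite{OS}. The new steps are Claims~\ref{cl-z} and~\ref{cl-c}, which show that the auxiliary choices do not affect the result, and the reduction of weak pairs to integrals.

Section~\ref{sec-alg} collects the identities we need for integrals. Section~\ref{sec-diag} assigns a scalar to a Heegaard diagram with a marking. Section~\ref{sec-inv} states and proves Theorem~\ref{thm-main} and gives examples. Section~\ref{sec-weak} deals with weak pairs.

\section{Algebraic preliminaries}\label{sec-alg}

Throughout, $\sss$ is a symmetric monoidal category, treated as strict, with unit object $\un$ and symmetry $\tau$. We fix a Hopf algebra $A=(A,\mu,\eta,\Delta,\varepsilon,S)$ in $\sss$ with invertible antipode. The iterated (co)products are denoted by $\mu_k$ and $\Delta_k$.

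\subsection{Conventions}
We describe morphisms by formulas in Sweedler's notation. Letters $a,b,\dots$ stand for inputs, and a change in their order stands for the symmetry. A \emph{scalar} is an endomorphism of $\un$.

Let $I$ be an invertible object of $\sss$. Then $\tau_{I,I}=\sigma\,\id_{I\otimes I}$ for a scalar $\sigma$ with $\sigma^2=1$. A factor $I$ common to the source and target of a morphism can be cancelled. In particular, we identify endomorphisms of $I^{\otimes n}$ with scalars. Formulas containing morphisms $I\to A$ and $A\to I$ are read with such cancellations. Exchanging two factors $I$ in the source or in the target costs a factor $\sigma$.

Rotating all string diagrams by a half-turn gives the \emph{reverse} Hopf algebra, in the opposite category with the opposite monoidal product \cite[Section 2.9]{KV}. The word ``dually'' refers to this operation.

\subsection{Integrals}\label{sect-int}
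A \emph{left integral} is a morphism $y\co X\to A$ with $ay=\varepsilon(a)y$. A \emph{right cointegral} is a morphism $h\co A\to X$ with $h(a_{(1)})a_{(2)}=h(a)1$. The other-sided versions are defined symmetrically. An \emph{integral pair} consists of a right cointegral $\lambda\co A\to I$ and a left integral $\Lambda\co I\to A$, with $I$ invertible and $\lambda\Lambda=\id_I$. Such a pair exists whenever $\sss$ is rigid and its idempotents split \cite[Theorem 3.3]{BKLT}, for example for all finite-dimensional Hopf (super)algebras.

Given an integral pair, define $g\co\un\to A$ and $\alpha\co A\to\un$ by
\begin{equation}\label{eq-g-alpha}
g=\Lambda_{(1)}\lambda(\Lambda_{(2)}) \mand \alpha(a)=\lambda(\Lambda a).
\end{equation}
Put $g^{-1}=Sg$, $\alpha^{-1}=\alpha S$, and $a\lh\alpha=\alpha(a_{(1)})a_{(2)}$. The next lemma is standard (see \cite{Ra,Ku2,BKLT}). We prove it because we need the signs, and because we do not assume that $\lambda$ and $\Lambda$ are universal.

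\begin{lemma}\label{lem-int}
Let $(\lambda,\Lambda)$ be an integral pair.
\begin{enumerate}
\labela
\item $\lambda S\Lambda=\sigma$. Every left integral $y$ equals $\Lambda\lambda y$, and every right cointegral $h$ equals $h\Lambda\lambda$.
\item $a_{(1)}\lambda(a_{(2)})=\lambda(a)g$ and $\Lambda a=\alpha(a)\Lambda$. Moreover, $g$ is grouplike and $\alpha$ is an algebra morphism.
\item $\lambda(ab)=\lambda(S^2(b\lh\alpha)\,a)$ and $\Lambda_{(1)}\otimes\Lambda_{(2)}=S^2(\Lambda_{(2)})g\otimes\Lambda_{(1)}$.
\item $\lambda(S(a))=\sigma\lambda(ga)$ and $S(\Lambda\lh\alpha)=\sigma\Lambda$.
\item $\alpha(a_{(1)})\,a_{(2)}\,\alpha^{-1}(a_{(3)})=gS^{-4}(a)g^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a left integral $y$, the antipode axiom gives
\begin{equation}\label{eq-y}
S(a)y_{(1)}\otimes y_{(2)}=y_{(1)}\otimes ay_{(2)}.
\end{equation}
Apply $\lambda$ to the first factor and put $a=\Lambda$. Since $S\Lambda$ is a right integral, we get $(\lambda S\Lambda)\,y=\sigma\Lambda\lambda y$. The case $y=\Lambda$ gives $\lambda S\Lambda=\sigma$, and then $y=\Lambda\lambda y$. Arguing dually completes Part~(a). Part~(b) follows by applying Part~(a) to the right cointegral $a\mapsto a_{(1)}\lambda(a_{(2)})$ and the left integral $a\mapsto\Lambda a$, and using (co)associativity.

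Next, we have:
\begin{gather}
\lambda(a\Lambda_{(1)})\Lambda_{(2)}=S^{-1}(a), \qquad \Lambda_{(1)}\lambda(a\Lambda_{(2)})=S(a)g, \label{eq-F1}\\
\lambda(\Lambda_{(1)}b)\Lambda_{(2)}=S(b\lh\alpha). \label{eq-F2}
\end{gather}
Here \eqref{eq-F1} follows from \eqref{eq-y}, and \eqref{eq-F2} from the identity $\lambda(a_{(1)}b)a_{(2)}=\lambda(ab_{(1)})S(b_{(2)})$. The right-hand sides are invertible morphisms. Hence the pairing $\lambda\mu$ is nondegenerate on both sides, and an identity in $a$ may be checked by substituting $a=\Lambda_{(1)}$ and tensoring with $\Lambda_{(2)}$. This substitution turns both sides of the first identity of Part~(c) into $S(b\lh\alpha)$. Applying $\lambda(a\,\cdot)$ to the second factor turns both sides of the second identity into $S(a)g$. This proves Part~(c).

Applying $\lambda$ to the second identity of \eqref{eq-F1} gives $\lambda(S(a)g)=\sigma\lambda(a)$. Replacing $a$ by $ga$ gives the first half of Part~(d). The other half is \eqref{eq-F2} with $b=\Lambda$.

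Finally, put $N(b)=S^2(b\lh\alpha)$. Part~(c) gives $\lambda S(ab)=\lambda S(S^{-1}N^{-1}S(b)\,a)$, while Parts (c) and (d) together give $\lambda S(ab)=\lambda S(g^{-1}N(b)g\,a)$. Therefore
$$
g^{-1}N(b)g=S^{-1}N^{-1}S(b)=S^{-2}(b_{(1)})\alpha(b_{(2)}).
$$
Taking $b=a_{(1)}\alpha^{-1}(a_{(2)})$ gives Part~(e).
\end{proof}

\subsection{Spherical Hopf algebras}\label{sect-sph}
A \emph{pivot} is a grouplike element $w\co\un\to A$ with $S^2(a)=waw^{-1}$. A \emph{trace} is a morphism $T\co A\to\un$ with $T(ab)=T(ba)$. We call $(A,w)$ \emph{spherical} if
$$
T(w)=T(w^{-1}) \quad\text{for every trace } T.
$$
Given a pivot and an integral pair, set
$$
q=\alpha(w) \mand x=gw^{-2}.
$$

\begin{lemma}\label{lem-piv}
The grouplike elements $g,w,x$ commute, and
\begin{gather*}
\alpha(g)=q, \qquad S^2\Lambda=q^{-1}\Lambda, \qquad \lambda S^2=q^{-1}\lambda,\\
\alpha(a_{(1)})\,a_{(2)}\,\alpha^{-1}(a_{(3)})=xax^{-1}, \qquad \lambda(ah)=\alpha(h)\lambda(ha)\ \text{ for grouplike } h.
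\end{gather*}
If $(A,w)$ is spherical, then $q^2=1$, and so $\alpha(x)=q$.
\end{lemma}
\begin{proof}
The element $w$ commutes with $g$ because $S^2g=g$. The second line follows from Lemma~\ref{lem-int}(e) and (c), and it gives $\lambda S^2=q^{-1}\lambda$. Also $S^2\Lambda=w\Lambda w^{-1}=q^{-1}\Lambda$. Applying $\id\otimes\varepsilon$ to the second identity of Lemma~\ref{lem-int}(c) gives $\Lambda=S^2(\Lambda)g$, whence $\alpha(g)=q$. The last assertion holds because $\alpha$ is a trace.
\end{proof}

\subsection{Examples}\label{sect-ex-sph}
1) A pivot with $w^2=1$ is spherical. Thus every involutory Hopf algebra is spherical, with $w=1$ and $q=1$. Sweedler's four-dimensional algebra is spherical, with $q=-1$. It is not unimodular, and its double is not ribbon \cite{KR}.

2) Let $A$ be finite-dimensional over an algebraically closed field of characteristic zero. Barrett and Westbury \cite{BW} call $(A,w)$ spherical if $\tr_V(Fw)=\tr_V(Fw^{-1})$ for all finite-dimensional modules $V$ and all module endomorphisms $F$ of $V$. This is equivalent to our definition. In one direction, $a\mapsto\tr_V(Fa)$ is a trace. In the other, $w$ has finite order, so it is a linear combination of primitive idempotents. Primitive idempotents attached to the same simple module $V$ are conjugate to a fixed one, $e_V$. Hence $T(w^{\pm1})=\sum_V\tr_V(w^{\pm1})\,T(e_V)$ for every trace $T$.

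\section{Marked Heegaard diagrams and their scalars}\label{sec-diag}

\subsection{Heegaard diagrams}
We use the terminology of \cite[Section 3]{KV}. A Heegaard diagram $D=(\Sigma,\up,\low)$ consists of a closed connected oriented surface of genus $n\geq1$ and two mutually transverse systems of $n$ disjoint circles, each system having connected complement. The circles of $\up$ are \emph{upper} and those of $\low$ are \emph{lower}. Our diagrams are ordered, oriented, and based: $\up=\{u_1,\dots,u_n\}$, $\low=\{l_1,\dots,l_n\}$, and each circle $\gamma$ has an orientation and a base point $b_\gamma$ which is not a crossing.

A crossing of an ordered pair of curves $(\gamma,\delta)$ is \emph{positive} if their tangent vectors, in this order, form a positive basis. Crossings of the diagram are signed using the order (upper, lower). Thus, at a positive crossing, the upper strand goes from the left of the lower strand to its right.

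By the Reidemeister--Singer theorem (see \cite[Theorem 4.1]{Ku1}), two diagrams of the same closed connected oriented 3-manifold are related by homeomorphisms, isotopies, handle slides, and stabilizations.

\subsection{The sign of a diagram}\label{sect-sign}
The following is a form of Casson's sign-ordering \cite{Ku2}. Let $V_\up,V_\low\subset H_1(\Sigma;\R)$ be the Lagrangian subspaces spanned by $\up$ and $\low$. Choose a projection $P\co V_\up\to V_\up\cap V_\low$ and an inner product $(\,,)$ on $V_\low$. For $a\in V_\up$ and $b\in V_\low$, put
$$
B(a,b)=a\cdot b+(Pa,b).
$$
This pairing is nondegenerate. Indeed, if $B(a,\cdot)=0$, then taking $b=Pa$ gives $Pa=0$. So $a$ is orthogonal to $V_\low$, hence lies in $V_\low$, and $a=Pa=0$. The choices form a connected set, so we may define $e(D)\in\{0,1\}$ by
$$
(-1)^{e(D)}=\operatorname{sign}\det\bigl(B(u_i,l_j)\bigr).
$$
The number $e(D)$ changes when a circle is reversed or two circles are exchanged in the ordering. It is preserved by isotopies and handle slides. It is also preserved by a stabilization whose new circles come last and cross positively.

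\subsection{Markings}
Equip $\Sigma$ with a metric which is flat near the base points. Angles are measured counterclockwise, in full turns. Let $\xi$ be a vector field and $\gamma$ an oriented immersed curve avoiding its zeros. An \emph{angle function} on $\gamma$ is a continuous real lift of the angle from $\xi$ to the tangent of $\gamma$. Its total increase along $\gamma$ is denoted by $\rot(\gamma)$. For this purpose, a based circle is viewed as the interval obtained by deleting its base point.

A \emph{marking} of $D$ consists of the following data.
\begin{enumerate}
\item[(M1)] A point $z$ off the circles, and a vector field $\xi$ on $\Sigma\setminus\{z\}$ which vanishes only at the lower base points. For each $l\in\low$, let $\zeta$ be the isometric complex coordinate centred at $b_l$ in which $l$ is the positively oriented real axis. We require that $\xi$ is a nonzero constant multiple of $\bar\zeta^{\,2}$ near $b_l$, and that $\rot(l)=0$.
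\item[(M2)] An angle function $\psi_\gamma$ on each circle $\gamma$. Its initial value is denoted by $\psi_\gamma(0)$.
\item[(M3)] A generically immersed oriented 1-manifold $c$ in $\Sigma\setminus\{z\}$, made of loops and $n$ arcs. The $i$-th arc starts at $b_{u_i}$, leaving perpendicularly to the right of $u_i$. It ends at $b_{l_{\pi(i)}}$, arriving perpendicularly from the right of $l_{\pi(i)}$. Here $\pi$ is a permutation.
\end{enumerate}
Markings exist. Indeed, we may take $\xi$ tangent to the lower circles, and it then extends over the rest of $\Sigma\setminus\{z\}$ because the complement of $\low$ is connected. The field $\xi$ has index $-2$ at each lower base point, and hence index $2$ at $z$. The closed curve $l^+$ obtained by pushing $l$ slightly to its left has $\rot(l^+)=-1$.

To a crossing $p\in u\cap l$ we attach the integer
$$
s(p)=\bigl\lceil 2\psi_u(p)-2\psi_l(p)\bigr\rceil,
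$$
which is even if and only if $p$ is positive. We also put
$$
f(D)=\sum_{u\in\up}\psi_u(0)+\rot(c)-\sum_{l\in\low}\psi_l(0)+\nu_1+\nu_2+\nu_3,
$$
where $\nu_1$ is the number of loops of $c$, $\nu_2$ is the number of double points of $c$, and $(-1)^{\nu_3}$ is the sign of $\pi$. Each arc from $u$ to $l$ has $\psi_u(0)+\rot(\text{arc})-\psi_l(0)\in\Z$, so $f(D)$ is an integer. Only its parity matters. The integers $s(p)$, $\rot(u)$, and $f(D)$ are constant under continuous deformations of the data. In particular, the metric plays no role.

\subsection{The scalar of a marked diagram}\label{sect-bracket}
Fix a pivot $w$ and an integral pair $(\lambda,\Lambda)$. Given a marked diagram $D$, proceed as follows.
\begin{enumerate}
\item On each lower circle $l$, list in order the points where $l$ crosses $\up$ or $c$, starting from $b_l$. If there are $k$ of them, assign to them the $k$ factors of $\Delta_k\Lambda$.
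\item At each crossing of $(c,l)$, apply $\alpha^{\pm1}$ to the factor, according to the sign of the crossing.
\item At each crossing $p$ of $(u,l)$, apply $S^{s(p)}$ to the factor.
\item At each crossing of $(u,c)$, place $x^{\pm1}$, according to the sign of the crossing.
\item Multiply the elements met along each upper circle $u$, from left to right, starting from $b_u$. Call the product $v_u$, and form $\lambda(v_u\,w^{\rot(u)+1})$.
\end{enumerate}
With the copies of $\Lambda$ ordered by $\low$ and the copies of $\lambda$ ordered by $\up$, this defines an endomorphism of $I^{\otimes n}$, that is, a scalar $\norm{D}$.

If $A$ is involutory and $w=1$, then $x=g$, only the parity of $s(p)$ matters, and $c$ is the only part of the marking which is used. If moreover $g=1$ and $\alpha=\varepsilon$, then $c$ is not used either, and
$$
\norm{D}=\lambda^{\otimes n}K_A(D)\Lambda^{\otimes n}.
$$
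Here $K_A(D)\co A^{\otimes n}\to A^{\otimes n}$ is Kuperberg's tensor, as in \cite{KV}. It comultiplies along the lower circles, applies $S$ at the negative crossings, and multiplies along the upper circles.

\section{Spherical Hopf algebras and 3-manifold invariants}\label{sec-inv}

\subsection{The invariant}
Let $(A,w)$ be a spherical Hopf algebra in $\sss$ with an integral pair $(\lambda,\Lambda)$. For a closed connected oriented 3-manifold $M$, choose a marked Heegaard diagram $D$ of $M$ and set
$$
Z_A(M)=(\sigma q)^{e(D)}\,q^{f(D)}\norm{D}.
$$

\begin{theorem}\label{thm-main}
The scalar $Z_A(M)$ depends neither on the diagram nor on its marking. It is therefore a topological invariant of the oriented manifold $M$.
\end{theorem}

The proof is in Section~\ref{sect-proof-main}. In the involutory case, the marking can be eliminated from the formula.

\begin{corollary}\label{cor-inv}
Let $A$ be involutory, with $w=1$. Then $\Lambda^r=\Lambda\lh\alpha$ is a right integral with $\lambda\Lambda^r=1$. Let $D$ be a diagram of $M$ in which, for every $i$, the base points of $u_i$ and $l_i$ immediately precede a positive crossing $p_i\in u_i\cap l_i$. Then
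$$
Z_A(M)=\sigma^{e(D)}\,\lambda^{\otimes n}K_A(D)(\Lambda^r)^{\otimes n}.
$$
In particular, the right-hand side does not depend on the choice of the $p_i$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem-int}(d), $\Lambda^r=\sigma S^{-1}\Lambda$ is a right integral, and $\lambda\Lambda^r=\alpha(g)=1$. Take for $c$ the union of $n$ short arcs, the $i$-th of which runs along the right of $u_i$ and crosses $l_i$ once, between $b_{l_i}$ and $p_i$. This crossing is positive, so its effect is to replace $\Lambda$ by $\Lambda\lh\alpha$.
\end{proof}

Any diagram acquires such crossings $p_i$ after an isotopy.

\subsection{Remarks}
1) Sphericity cannot be dropped. Let $A$ be a semisimple Hopf algebra over $\mathbb{C}$. Then $S^2=\id$, $g=1$, $\alpha=\varepsilon$, and $\varepsilon(\Lambda)\lambda(1)\neq0$ (see \cite{Ra}). A pivot is a central grouplike element $w$. We claim that $\norm{D}$ is independent of the marking for all $D$ if and only if $(A,w)$ is spherical.

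By \cite{EG}, there is an even $p>0$ with $\mu_p\Delta_p=\eta\varepsilon$. Let $D_p$ be the genus one diagram of $L(p,1)$, whose $p$ crossings are positive and occur in the same order on $u$ and $l$. Then
$$
\norm{D_p}=\varepsilon(\Lambda)\,\lambda(w^{\rot(u)+1-2j}),
$$
where $j$ is the algebraic intersection number of $u$ with $c$, which can be any integer. All indices of $\xi$ are even, so $\rot(\gamma)+1 \bmod 2$ depends only on the mod $2$ homology class of a simple closed curve $\gamma$ (see \cite{Jo}). As $u\equiv l^+$ modulo $2$, the number $\rot(u)$ is odd. Since $\lambda$ vanishes on grouplike elements other than $1$, independence of $j$ forces $w^2=1$, and so $(A,w)$ is spherical. The converse is Theorem~\ref{thm-main}.

2) In \cite{CGPV}, the word ``spherical'' refers to a different condition, namely $\alpha=\varepsilon$ and $g=w^2$. The conclusion of Theorem~\ref{thm-main} holds under this condition as well. In that case $q=1$ and $c$ has no effect, and Claims~\ref{cl-mark}--\ref{cl-slide} below use only $q^2=1$. Claim~\ref{cl-z} then follows by moving $u$ the other way around the torus in the proof of Claim~\ref{cl-c}, which avoids $z$.

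3) We do not prove a comparison of $Z_A$ with the invariants of \cite{Ku2,CGPV} for non-involutory $A$. We make no claim about Hopf algebras without a pivot.

\subsection{Examples}
For involutory $A$, Corollary~\ref{cor-inv} shows that $Z_A$ is multiplicative under connected sum and that
$$
Z_A(L(p,1))=\lambda\mu_p\Delta_p\Lambda^r.
$$

1) The Hopf superalgebra $A^n_\omega$ of \cite[Section 5.6]{KV} is generated by commuting grouplike elements $t_1,t_2$ of orders $n_1,n_2$ and odd elements $\theta_1,\theta_2$, with
\begin{gather*}
\theta_i^2=0,\quad t_i\theta_i=\theta_it_i,\quad \Delta\theta_i=t_i\otimes\theta_i+\theta_i\otimes1,\\
t_1\theta_2=\omega\theta_2t_1,\quad t_2\theta_1=\omega^{-1}\theta_1t_2,\quad \theta_1\theta_2=-\omega\theta_2\theta_1,
\end{gather*}
where $\omega^{n_1}=\omega^{n_2}=1$. For $\omega\neq1$, the element $g=t_1t_2$ is not central, so \cite[Theorem 2]{KV} does not apply. Here $\lambda$ is the coefficient of $\theta_1\theta_2$, and $\Lambda^r=\sum_{a,b}\theta_1\theta_2t_1^at_2^b$. The relations give
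$$
\mu_p\Delta_p(\theta_1\theta_2t_1^at_2^b)=\sum_{0\leq i,j<p}\omega^{aj-bi}\,\theta_1\theta_2\,t_1^{i+pa}t_2^{j+pb}.
$$
There are $p^2$ quadruples $(a,b,i,j)$ with $n_1\mid i+pa$ and $n_2\mid j+pb$, and each has $\omega^{aj-bi}=1$. Thus $Z_A(L(p,1))=p^2$.

2) Even when \cite[Theorem 2]{KV} applies, averaging may lose information. Let $A$ be the complex Hopf superalgebra generated by commuting grouplike elements $t,t'$ of order $2$ and an odd element $\theta$, with
$$
\theta^2=0,\quad t\theta=\theta t,\quad t'\theta=-\theta t',\quad \Delta\theta=t\otimes\theta+\theta\otimes1.
$$
Then $g=t$ is central, $\lambda$ is the coefficient of $\theta$, and $\Lambda^r=\theta(1+t)(1+t')$. For $h=t^at'^b$, we have $\mu_p\Delta_p(\theta h)=\sum_{i=0}^{p-1}(-1)^{bi}\theta t^ih^p$. Hence $Z_A(L(p,1))=2p$ for even $p$, and so
$$
Z_A(L(4,1))=8 \mand Z_A(\R P^3\#\R P^3)=16.
$$
The good pair of \cite{KV} is $\phi=\frac12(\lambda+\lambda(\cdot\,t))$, $\Omega=\theta(1+t)$. It satisfies $\phi\mu_p\Delta_p\Omega=p$, so its invariant equals $16$ on both manifolds.

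\subsection{Proof of Theorem~\ref{thm-main}}\label{sect-proof-main}
Write $[D]=q^{f(D)}\norm{D}$. Two choices of $c$ differ by a 1-cycle, and we say that they have the same \emph{class} if this cycle vanishes in $H_1(\Sigma;\Z)$. When base points move, we drag the ends of $c$ with them. This transports the class. We use three rules.

\smallskip
(R1) \emph{Raising $\psi_u$ by an integer $k$ beyond some point of $u$ has the same effect as inserting $w^k$ in $v_u$ at that point.} Indeed, $\rot(u)$ goes from $r$ to $r+k$, and
$$
\lambda(aS^{2k}(b)w^{r+k+1})=\lambda(aw^kbw^{r+1}).
$$
Note that if a strand is pushed across a singular point of $\xi$ of index $i$, which passes from its right to its left, then its angle function drops by $i$ beyond that place.

\smallskip
(R2) \emph{Let an arc run along the left of $l$, from just after $b_l$ to just before $b_l$, with the same angle function as $l$. Treat it as a lower curve carrying an element $b$ in place of $\Lambda$. Its effect is to replace $\Lambda$ by $b\Lambda=\varepsilon(b)\Lambda$.} Indeed, let $b',a'$ be the factors at two corresponding points of the arc and of $l$. An upper strand collects $S^s(b')S^s(a')$ if $s$ is even and $S^s(a')S^s(b')$ if $s$ is odd. Both equal $S^s(b'a')$. A strand of $c$ collects $\alpha^{\pm1}(b'a')$.

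\smallskip
(R3) \emph{Let an arc run in the same way along the left of $u$, and treat it as an upper curve. If $v$ is the original product on $u$, then the products on $u$ and on the arc are $v_{(1)}$ and $v_{(2)}$.} Indeed, a lower strand meets $u$ before the arc if $s$ is even and after it if $s$ is odd. The morphism $S^s$ is comultiplicative in the first case and anti-comultiplicative in the second, and $x$ is grouplike.

\begin{claim}\label{cl-mark}
For fixed $z$, the scalar $[D]$ is independent of the angle functions and of $\xi$. It depends on $c$ only through its class.
\end{claim}
\begin{proof}
Adding $1$ to $\psi_u$ replaces one copy of $\lambda$ by $\lambda S^2$. Adding $1$ to $\psi_l$ replaces one copy of $\Lambda$ by $S^{-2}\Lambda$. In both cases $\norm{D}$ is multiplied by $q$ (Lemma~\ref{lem-piv}) and $f(D)$ changes by $1$.

The ratio of two fields as in (M1) defines a class in $H^1(\Sigma;\Z)$ which vanishes on the lower circles. It is therefore dual to an integral combination of them. Up to deformation, the two fields thus differ by full twists across thin annuli around curves $l^+$. By (R1), such a twist acts like the arc of (R2) carrying $w^{\pm1}$, except that the factors $\alpha^{\pm1}(w^{\pm1})=q$ at the points of $c\cap l^+$ are missing. So $\norm{D}$ is multiplied by $q^{|c\cap l^+|}$. At the same time, $\rot(c)$ changes by $|c\cap l^+|$ modulo $2$.

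Now let us vary $c$, keeping it fixed near its ends. We first show that $f(D)$ modulo $2$ depends only on the homology class of $c$ in the complement of the base points. The oriented smoothing of a double point preserves $\rot(c)$, lowers $\nu_2$ by one, and changes the parity of exactly one of $\nu_1,\nu_3$. So we may assume that $c$ is embedded. Homologous embedded curves with the same ends are related by isotopies, births and deaths of small circles, and oriented saddle moves. An isotopy across $z$ changes $\rot(c)$ by $\pm2$. Each of the other moves changes $\rot(c)$ by $\pm1$ and changes the parity of exactly one of $\nu_1,\nu_3$. This proves the assertion.

Let $Y$ be the set of base points and crossings of the diagram. The scalar $\norm{D}$ depends on $c$ only through its algebraic intersection numbers with the arcs into which $Y$ cuts the circles. Hence it depends only on the homology class of $c$ in $\Sigma\setminus Y$. It remains to examine the effect of adding to $c$ a small counterclockwise loop around a point of $Y$.

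Around a crossing, the parity of $f(D)$ is unchanged, and $S^s(a)$ is replaced by
$$
x^{-1}S^s\bigl(\alpha(a_{(1)})a_{(2)}\alpha^{-1}(a_{(3)})\bigr)x=S^s(a),
$$
where we use Lemma~\ref{lem-piv}. Around a base point, the loop has odd rotation number and creates one double point, so the parity of $f(D)$ changes. If the base point is upper, then $v_u$ becomes $xv_ux^{-1}$. If it is lower, then $\Lambda$ becomes $\alpha^{-1}(\Lambda_{(1)})\Lambda_{(2)}\alpha(\Lambda_{(3)})=x^{-1}\Lambda x$. In both cases $\norm{D}$ is multiplied by $\alpha(x)^{\pm1}=q$.
\end{proof}

\begin{claim}\label{cl-rev}
Exchanging two circles in the ordering multiplies $[D]$ by $\sigma q$. So does reversing a circle while keeping the class of $c$.
\end{claim}
\begin{proof}
An exchange permutes two factors $I$ and changes the parity of $\nu_3$.

Let us reverse an upper circle $u$, with $r=\rot(u)$ and $v=v_u$, and take $\psi_u+\frac12$ as its new angle function. Then $v$ becomes $S(v)$ and $r$ becomes $-r$. The curve $c$ must now leave $b_u$ on the other side. We let it do so and then make a counterclockwise half-turn around $b_u$ to rejoin its former course. This puts a factor $x$ at the beginning of the product and raises $\rot(c)$ by $\frac12$. Since $\psi_u(0)$ is raised by $r+\frac12$, the integer $f(D)$ is raised by $r+1$. Moreover,
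$$
\lambda(xS(v)w^{1-r})\overset{(i)}{=}\sigma\lambda(gw^{r-1}vx^{-1})\overset{(ii)}{=}\sigma q\,\lambda(w^{r+1}v)\overset{(iii)}{=}\sigma q^{r}\lambda(vw^{r+1}).
$$
Here $(i)$ follows from Lemma~\ref{lem-int}(d), and $(ii)$ and $(iii)$ from Lemma~\ref{lem-piv}. The total factor is $\sigma q$.

Let us reverse a lower circle $l$ and take $\psi_l-\frac12$ as its new angle function. The field $\xi$ still satisfies (M1). We let $c$ make a clockwise half-turn around $b_l$ so as to arrive from the other side. It then crosses the reversed circle once more, positively and just after $b_l$. Each $s(p)$ on $l$ is raised by one, and the former crossings of $c$ with $l$ change sign. So $\Lambda$ is replaced by $S(\Lambda\lh\alpha)=\sigma\Lambda$. Along the detour, the tangent of $c$ turns by $-\frac12$ and $\xi$ turns by $+1$. Hence $\rot(c)$ drops by $\frac32$. As $\psi_l(0)$ drops by $\frac12$, the integer $f(D)$ drops by $1$.
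\end{proof}

\begin{claim}\label{cl-iso}
The scalar $[D]$ is unchanged by isotopies of the based upper circles, or of the based lower circles, which avoid $z$.
\end{claim}
\begin{proof}
After an ambient isotopy, we may assume that only the upper circles move. A generic isotopy changes the diagram through three kinds of events, each taking place in a small disc. By Claim~\ref{cl-mark}, we may put $c$ in any convenient position in this disc. With the positions chosen below, $f(D)$ does not change.

\emph{A bigon appears.} We keep $c$ outside the disc. The two new crossings carry consecutive factors $a_{(1)},a_{(2)}$ and are consecutive on the upper circle. At the moment of tangency, $\psi_u-\psi_l$ equals $k$ or $k-\frac12$ for some integer $k$. In the first case, the strands are parallel, the exponents are $2k$ and $2k+1$, and the contribution is
$$
S^{2k}(a_{(1)}S(a_{(2)})) \quad\text{or}\quad S^{2k}(S(a_{(1)})a_{(2)}).
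$$
In the second case, the strands are antiparallel, the exponents are $2k-1$ and $2k$, and the contribution is
$$
S^{2k}(S^{-1}(a_{(2)})a_{(1)}) \quad\text{or}\quad S^{2k}(a_{(2)}S^{-1}(a_{(1)})).
$$
All four equal $\varepsilon(a)1$.

\emph{An upper strand passes over $b_l$.} By Claim~\ref{cl-rev}, we may assume that the crossing is positive. In the coordinate $\zeta$, the strand points downwards and moves from $\operatorname{Re}\zeta=\delta>0$ to $\operatorname{Re}\zeta=-\delta$. The first crossing on $l$ becomes the last one. We let $c$ enter the disc from the negative side, just below the real axis. It then misses the old strand and crosses the new one once, positively, just after $l$ does.

From $\xi=\mathrm{const}\cdot\bar\zeta^{\,2}$ we see that $\psi_u$ is raised by $1$ at the crossing and by $2$ beyond the disc. The value of $\psi_l$ at the crossing is unchanged because $\rot(l)=0$. By (R1), the contribution $S^s(a)$ of the first factor $a$ of $\Lambda$ is thus replaced by the contribution
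$$
S^{s+2}(a')\,w^2x=S^s(S^2(a')g)
$$
of the last factor $a'$. The two agree by the second identity of Lemma~\ref{lem-int}(c).

\emph{The point $b_u$ passes across a lower strand.} Suppose that $b_u$ moves backwards past the last crossing on $u$. Write $v_u=v'b$, where $b$ is the contribution of that crossing, and let $r=\rot(u)$. The crossing becomes the first one, and its exponent drops by $2r$. The dragged end of $c$ runs along the right of $u$ and crosses the lower strand. For either sign of the crossing, this replaces $b$ by $b\lh\alpha$. Now the first identity of Lemma~\ref{lem-int}(c) gives
$$
\lambda(v'bw^{r+1})=\lambda\bigl(v'w^{r+1}S^{-2r-2}(b)\bigr)=\lambda\bigl(S^{-2r}(b\lh\alpha)\,v'w^{r+1}\bigr),
$$
as required.
\end{proof}

\begin{claim}\label{cl-slide}
The scalar $[D]$ is unchanged by a handle slide along a band which avoids $z$, if the base points and the class of $c$ are kept.
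\end{claim}
\begin{proof}
Let $\gamma$ slide over $\delta$. By Claims~\ref{cl-mark}--\ref{cl-iso}, we may make the following assumptions. The band is short and crosses no curve. It arrives on the left of $\delta$ at $b_\delta$. The new circle $\gamma'$ is the oriented band sum of $\gamma$ with the left push-off $\delta^+$. We keep $\xi$, $c$, and the initial values of the angle functions, so $f(D)$ is unchanged. Along $\delta^+$, the angle function of $\gamma'$ differs from $\psi_\delta$ by an integer $k$. Beyond the band, it exceeds $\psi_\gamma$ by $\rot(\delta^+)+1$.

Suppose that the circles are lower. Then $\rot(\delta^+)+1=0$, so $\rot(\gamma')=0$ and the exponents at the old crossings are unchanged. The detour is an arc as in (R2), carrying $S^{-2k}(a)$, where $a$ is one factor in an iterated coproduct of the element carried by $\gamma$. By (R2), it contributes $\varepsilon(a)$.

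Suppose that the circles are upper, and put $r=\rot(\delta)$ and $v=v_\delta$. By (R3) and (R1), the product on $\delta$ becomes $v_{(1)}$, while $S^{2k}(v_{(2)})\,w^{r+1}$ is inserted in $v_\gamma$. Since $\lambda$ is a right cointegral,
$$
\lambda(v_{(1)}w^{r+1})\,S^{2k}(v_{(2)}w^{r+1})=\lambda(vw^{r+1})\,1.
$$
So $\norm{D}$ is unchanged.
\end{proof}

So far we have used sphericity only through $q^2=1$. Its full strength enters in the next claim.

\begin{claim}\label{cl-z}
The scalar $[D]$ is unchanged when an upper strand is pushed across $z$.
\end{claim}
\begin{proof}
Let $E$ be a small disc around $z$ which misses $c$ and the base points and meets the diagram in one arc of an upper circle $u$. We may assume that $z$ lies to the right of this arc. Let $T(y)$ be the value of $[D]$ when an input $y$ is inserted in $v_u$ at a point of the arc. This defines a morphism $T\co A\to\un$. Since $\xi$ has index $2$ at $z$, rule (R1) shows that we must prove
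$$
T(w^{-2})=T(1).
$$

Choose two points of $\partial E$ to the right of $u$. They cut $\partial E$ into an arc $m_0$ which crosses $u$ twice and an arc $m_1$ which misses the diagram. Orient both from the same endpoint, so that the first crossing of $m_0$ with $u$ is positive. Consider any embedded arc $m$ in $\Sigma\setminus\operatorname{int}E$ with the same endpoints, disjoint from $\low$ and equipped with an angle function. Let $T_m(a,y)$ be defined like $T(y)$, but with $m$ treated as an extra lower curve carrying an input $a$ in place of $\Lambda$. The arc $m$ does not contribute to $f(D)$. Between its two crossings with $u$, the arc $m_0$ makes a clockwise half-turn. So, for a suitable angle function on $m_0$,
$$
T_{m_0}(a,y)=T(a_{(1)}\,y\,S(a_{(2)})), \qquad\text{while}\qquad T_{m_1}(a,y)=\varepsilon(a)T(y).
$$

Cutting $\Sigma\setminus\operatorname{int}E$ along $\low$ gives a disc with $2n$ holes. Hence $m_0$ can be carried to $m_1$ outside $E$ by isotopies and $2n$ slides over lower circles. We keep $\xi$ fixed, and we let each slide arrive at the base point of the lower circle. The events which occur are bigons, passages over upper base points, slides, and changes in the position of $m$ relative to $c$. The computations made above for these events, and for the reversal of a lower circle, remain valid. Indeed, they take place outside $E$ and use no property of the element carried by the moving lower curve. If the orientation of $m$ is not suitable for a slide, we reverse it, which amounts to replacing $a$ by $S^{-1}(a)$. Thus $T_m$ does not change, and
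\begin{equation}\label{eq-ad}
T(a_{(1)}\,y\,S(a_{(2)}))=\varepsilon(a)T(y).
\end{equation}
Consequently,
$$
T(ay)\overset{(i)}{=}T\bigl(a_{(1)}\,y\,S^2(a_{(3)})\,S(a_{(2)})\bigr)\overset{(ii)}{=}T(yS^2(a))=T(ywaw^{-1}).
$$
Here $(i)$ follows from the antipode axiom and $(ii)$ from \eqref{eq-ad}. This says that $T'(y)=T(yw^{-1})$ is a trace. By sphericity, $T(w^{-2})=T'(w^{-1})=T'(w)=T(1)$.
\end{proof}

\begin{claim}\label{cl-c}
The scalar $[D]$ is independent of $c$.
\end{claim}
\begin{proof}
Fix an upper circle $u$. Cut $\Sigma$ along the other upper circles and cap the boundary with discs. The result is a torus in which $u$ is essential. Move $u$ once around this torus, transversally to itself, until it is back in its original position with its original base point. We can arrange that $b_u$ avoids the caps. In $\Sigma$, this motion is a sequence of isotopies and of slides of $u$ over the other upper circles. By Claims~\ref{cl-iso}--\ref{cl-z}, it preserves $[D]$.

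At the end, the diagram is the one we started with. However, the class of $c$ has changed, up to sign, by the loop traced by $b_u$. This loop has intersection number $\pm1$ with $u$ and misses the other upper circles. Similarly, moving $b_u$ once along $u$ preserves $[D]$ and changes the class of $c$ by $\pm u$. Both operations can be applied to any initial $c$. As $u$ runs over $\up$, the $2n$ classes obtained in this way generate $H_1(\Sigma;\Z)$. We conclude by Claim~\ref{cl-mark}.
\end{proof}

We can now finish the proof. Since the complement of $\low$ is connected, any choice of $z$ is carried to any other by an isotopy of $\Sigma$ fixing a neighbourhood of $\low$. By Claims~\ref{cl-iso} and~\ref{cl-z}, the scalar $[D]$ is therefore independent of $z$. With Claims~\ref{cl-mark}, \ref{cl-iso}, and~\ref{cl-c}, it is independent of the whole marking and of the base points. By Claim~\ref{cl-rev} and Section~\ref{sect-sign}, the scalar $(\sigma q)^{e(D)}[D]$ is also independent of the orientations and orderings. It is clearly invariant under homeomorphisms. It is invariant under isotopies and slides by Claims~\ref{cl-iso}--\ref{cl-z}, since $z$ may be placed anywhere.

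It remains to consider a stabilization, which we perform in a small disc around $z$. We keep the marking outside this disc and put the new point $z$ in the added punctured torus. Let $u,l$ be the new circles, placed last in the orderings and crossing positively. We may assume that $\xi=\bar\zeta^{\,2}$ on a neighbourhood of $b_l$ containing the crossing. There $u$ is the line $\operatorname{Re}\zeta=1$, oriented downwards, with $b_u$ just above $\zeta=1$. Add to $c$ a short arc as in the proof of Corollary~\ref{cor-inv}. Take $\psi_l(0)=0$ and $\psi_u(0)$ close to $-\frac14$. Then the new crossing has $s=0$. The new arc has rotation number close to $-\frac34$, so $f(D)$ drops by $1$. Since $\Lambda\lh\alpha$ is a right integral, $\norm{D}$ is multiplied by
$$
\lambda\bigl((\Lambda\lh\alpha)\,w^{\rot(u)+1}\bigr)=\lambda(\Lambda\lh\alpha)=\alpha(g)=q.
$$
Thus $[D]$ is unchanged, and so is $e(D)$. This proves Theorem~\ref{thm-main}.

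\section{Weak pairs}\label{sec-weak}

In this section, $A$ is involutory and $w=1$. We do not assume that $A$ has integrals.

\subsection{Invariants from weak pairs}
A \emph{weak pair} for $A$ is a pair of morphisms $(\phi\co A\to I,\ \Omega\co I\to A)$, with $I$ invertible, such that:
\begin{enumerate}
\item[(W1)] $\phi\Omega=\id_I$;
\item[(W2)] $\phi(a_{(1)})\,\phi(b\,a_{(2)}\,b')=\phi(a)\,\phi(bb')$;
\item[(W3)] $\Omega_{(1)}\otimes\Omega_{(2)}\Omega'\otimes\Omega_{(3)}=\Omega_{(1)}\otimes\Omega'\otimes\Omega_{(2)}$, where $\Omega'$ is a second copy of $\Omega$.
\end{enumerate}
Axiom (W3) is dual to (W2). Every integral pair is clearly a weak pair.

Given a weak pair, define $g$ and $\alpha$ by \eqref{eq-g-alpha}, with $(\phi,\Omega)$ in place of $(\lambda,\Lambda)$. For a marked diagram $D$ of $M$, define $\norm{D}$ as in Section~\ref{sect-bracket} with the same replacement, and set
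$$
Z_{(\phi,\Omega)}(M)=\sigma^{e(D)}\norm{D}.
$$

We recall what we need about a good pair $(\phi,\Omega)$ from \cite[Sections 4.1--4.3]{KV}. It satisfies (W1) and
\begin{equation}\label{eq-good}
\begin{gathered}
\phi(a_{(1)})\phi(a_{(2)}b)=\phi(a)\phi(b), \qquad \phi(ba)=\phi(F(a)b),\\
\phi S=\nu\phi, \qquad S\Omega=\nu\Omega,
\end{gathered}
\end{equation}
for some morphism $F\co A\to A$ and a scalar $\nu$ with $\nu^2=1$. The pair $(\Omega,\phi)$ is good for the reverse Hopf algebra. The invariant of \cite[Theorem 1]{KV} is
$$
\tau_{(\phi,\Omega)}(M)=\bigl(\phi^{\otimes n}K_A(D)\Omega^{\otimes n}\bigr)^{\gamma},
$$
where $\gamma=1$ if $\sigma=\nu=1$ and $\gamma=2$ otherwise.

\begin{theorem}\label{thm-weak}
Let $A$ be an involutory Hopf algebra in a symmetric monoidal category.
\begin{enumerate}
\labela
\item For every weak pair $(\phi,\Omega)$, the scalar $Z_{(\phi,\Omega)}(M)$ is a topological invariant of the closed connected oriented 3-manifold $M$.
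\item Every good pair is a weak pair and satisfies $\nu=\sigma$. For such a pair and any diagram $D$ of $M$,
$$
Z_{(\phi,\Omega)}(M)=\sigma^{e(D)}\,\phi^{\otimes n}K_A(D)\Omega^{\otimes n} \mand \tau_{(\phi,\Omega)}(M)=Z_{(\phi,\Omega)}(M)^\gamma.
$$
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sect-proof-weak}.

\subsection{Remarks}
1) Weak pairs are strictly more general than good pairs. An integral pair with $g\neq1$ or $\alpha\neq\varepsilon$ is weak, but it violates the second line of \eqref{eq-good}. Applied to integral pairs, Theorem~\ref{thm-weak} gives an invariant under assumption (A1) of \cite[Section 5]{KV} alone, without (A2)--(A5).

2) The use of Casson's sign-ordering is suggested in \cite[Section 4.4]{KV} for the case $\nu=1$. The equality $\nu=\sigma$ is what makes it work in all cases.

\subsection{Proof of Theorem~\ref{thm-weak}}\label{sect-proof-weak}
We construct a category in which a given weak pair $(\phi,\Omega)$ becomes an integral pair. Fix an object $J$ and an isomorphism $I\otimes J\to\un$. Let $\mathcal{P}$ be the symmetric monoidal category whose objects are the words in the letters $A,I,J$. Its morphisms are those morphisms of $\sss$ which are obtained, by composition and monoidal product, from the symmetry, the Hopf operations, $\phi$, $\Omega$, and the chosen isomorphism and its inverse.

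For $G,G'\co X\to Y$ in $\mathcal{P}$, write $G\sim G'$ if
$$
H(G\otimes\id_W)K=H(G'\otimes\id_W)K
$$
for all objects $W$ and all morphisms $K\co\un\to X\otimes W$ and $H\co Y\otimes W\to\un$ of $\mathcal{P}$. This relation is compatible with composition and with the monoidal product. The quotient $\mathcal{Q}=\mathcal{P}/{\sim}$ is therefore a symmetric monoidal category, in which $A$ is an involutory Hopf algebra and $I$ is invertible. Taking $W=\un$ and $H=K=\id$ shows that distinct scalars of $\mathcal{P}$ remain distinct in $\mathcal{Q}$.

\begin{claim}\label{cl-quot}
In $\mathcal{Q}$, the pair $(\phi,\Omega)$ is an integral pair.
\end{claim}
\begin{proof}
First, (W2) also holds with $S(a_{(2)})$ in place of $a_{(2)}$:
$$
\phi(a_{(1)})\,\phi(b\,S(a_{(2)})\,b')\overset{(i)}{=}\phi(a_{(1)})\,\phi(b\,a_{(2)}S(a_{(3)})\,b')\overset{(ii)}{=}\phi(a)\,\phi(bb').
$$
Here $(i)$ follows from (W2) and $(ii)$ from the antipode axiom.

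Now let $H\co I\otimes A\otimes W\to\un$ be a morphism of $\mathcal{P}$. Strands coloured by $I$ or $J$ can be reconnected at the cost of a power of $\sigma$. By the Hopf algebra axioms, $H$ therefore has the following form, up to such strands and a power of $\sigma$. Each input coloured by $A$, and each of a number of copies of $\Omega$, is comultiplied. The antipode is applied to some of the resulting factors. The factors are then permuted and multiplied in groups, and $\phi$ is applied to each product.

Feed $\phi(a_{(1)})\otimes a_{(2)}$ into the first two inputs of $H$. The second input splits into factors $a_{(2)},\dots,a_{(k+1)}$, each of which occurs, possibly under $S$, inside the argument of a copy of $\phi$. By (W2) or its variant above, we may replace $a_{(2)}$ by $1$ and renumber the remaining factors. After $k$ such steps, we obtain the result of feeding $\phi(a)\otimes1$ into $H$. Hence $(\phi\otimes\id_A)\Delta\sim\phi\otimes\eta$, that is, $\phi$ is a right cointegral in $\mathcal{Q}$. Dually, $\Omega$ is a left integral in $\mathcal{Q}$. Together with (W1), this proves the claim.
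\end{proof}

The scalar $\sigma^{e(D)}\norm{D}$ belongs to $\mathcal{P}$. Its image in $\mathcal{Q}$ is the invariant of Theorem~\ref{thm-main} for the pivot $w=1$ and the integral pair of Claim~\ref{cl-quot}. Since distinct scalars remain distinct in $\mathcal{Q}$, Part~(a) follows.

Let us prove Part~(b). For a good pair, put $F'=SFS$. By \eqref{eq-good},
$$
\phi(ba)=\nu\phi(S(a)S(b))=\nu\phi(FS(b)\,S(a))=\phi(a\,F'(b)).
$$
Consequently,
$$
\phi(a_{(1)})\,\phi(b\,a_{(2)}\,b')=\phi(a_{(1)})\,\phi(a_{(2)}\,b'F'(b))=\phi(a)\,\phi(b'F'(b))=\phi(a)\,\phi(bb').
$$
This is (W2), and (W3) follows dually. Lemma~\ref{lem-int}(a), applied in $\mathcal{Q}$, gives $\nu=\phi S\Omega=\sigma$. In $\mathcal{Q}$, the morphism $\phi=\nu\phi S$ is also a left cointegral, and $\Omega=\nu S\Omega$ is also a right integral. So $g=1$ and $\alpha=\varepsilon$ there. It follows that $\norm{D}=\phi^{\otimes n}K_A(D)\Omega^{\otimes n}$ in $\mathcal{Q}$, and hence in $\sss$. Finally, $\sigma^\gamma=1$, so $\tau_{(\phi,\Omega)}(M)=Z_{(\phi,\Omega)}(M)^\gamma$. This proves Theorem~\ref{thm-weak}.

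\end{document}
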